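\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\Hdist}{\mathsf{hdist}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\QI}{QI}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calN}{\mathcal{N}}

\begin{document}

\title[Rigidity of subgroups without uniform constants]{Quasi-isometric rigidity of subgroups without uniform constants}
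\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calP$ be a finite collection of subgroups of a finitely generated group $G$, each of finite index in its commensurator. Mart\'inez-Pedroza and S\'anchez Salda\~na proved that $\calP$ has a counterpart in every group quasi-isometric to $G$, provided that self quasi-isometries of $G$ preserve the cosets of $\calP$ up to an error depending only on the quasi-isometry constants.

We show that the error may depend on the quasi-isometry. If the subgroups are finitely generated, it may also depend on the coset; in that case a uniform bound holds automatically, and $\calP$ is qi-characteristic. We then construct examples showing that, for infinitely generated subgroups, the three hypotheses are distinct and the weakest one does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group with a word metric $\dist$, and let $\Hdist$ be the associated Hausdorff distance. For a collection $\calP$ of subgroups, $G/\calP$ is the set of left cosets of members of $\calP$. A quasi-isometry $q\colon G\to H$ is a \emph{quasi-isometry of pairs} $(G,\calP)\to(H,\calQ)$ \emph{with constant $M$} if every $q(A)$ with $A\in G/\calP$ is within Hausdorff distance $M$ of a member of $H/\calQ$, and every member of $H/\calQ$ is within Hausdorff distance $M$ of some such $q(A)$.

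A finite collection $\calP$ can be preserved by the quasi-isometries of $G$ in a uniform, an individual, or a weak sense.
\begin{itemize}
\item[(U)] Every quasi-isometry $q\colon G\to G$ is a quasi-isometry of pairs $(G,\calP)\to(G,\calP)$, with a constant depending only on the quasi-isometry constants of $q$.
\item[(I)] Every quasi-isometry $q\colon G\to G$ is a quasi-isometry of pairs $(G,\calP)\to(G,\calP)$, with a constant that may depend on $q$.
\item[(W)] Every quasi-isometry $G\to G$ sends each member of $G/\calP$ to a set at finite Hausdorff distance from a member of $G/\calP$.
\end{itemize}
Clearly (U) implies (I), and (I) implies (W). The collection is \emph{qi-characteristic} if it satisfies (U) and each member has finite index in its commensurator \cite[Theorem~2.9]{MS22}. Examples come from the geometric decomposition of Haken manifolds \cite{KaLe97} and from relative hyperbolicity \cite{BDM09}; see the survey \cite{HMS}.

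Mart\'inez-Pedroza and S\'anchez Salda\~na \cite[Theorem~1.1]{MS22} proved that if $\calP$ is qi-characteristic, then every quasi-isometry $G\to H$ of finitely generated groups is a quasi-isometry of pairs $(G,\calP)\to(H,\calQ)$ for some qi-characteristic collection $\calQ$. To our knowledge this has remained the strongest general result of its kind; it is quoted in this form in \cite[Example~2.7]{LS26}. Our main result removes the uniformity from the hypothesis. A subgroup is \emph{self-commensurating} if it equals its commensurator.

\begin{theorem}[\cref{thm:individual} and \cref{cor:weak}]\label{intro:main}
Let $\calP$ be a finite collection of subgroups of a finitely generated group $G$, each of finite index in its commensurator.
\begin{enumerate}
\item Condition \textup{(I)} holds if and only if every finitely generated group $H$ quasi-isometric to $G$ has a finite collection $\calQ$ of self-commensurating subgroups such that all quasi-isometries $G\to H$ are quasi-isometries of pairs $(G,\calP)\to(H,\calQ)$.
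\item If the members of $\calP$ are finitely generated, then \textup{(W)}, \textup{(I)} and \textup{(U)} are equivalent. Thus \textup{(W)} alone implies that $\calQ$ exists, and that $\calP$ and $\calQ$ are qi-characteristic.
\end{enumerate}
\end{theorem}

The hypothesis on commensurators cannot simply be deleted (\cref{ex:lattice}). However, \cref{thm:individual} shows that without it, condition (I) still gives the conclusion of part (1) for the collection of commensurators of the members of $\calP$, except that $\calQ$ is not claimed to be self-commensurating.

Part (2) follows from a statement about one subgroup, which need not belong to any finite invariant collection.

\begin{theorem}[\cref{thm:single}]\label{intro:single}
Let $P$ be a finitely generated subgroup of a finitely generated group $G$. Suppose that every quasi-isometry $G\to G$ sends $P$ to a set at finite Hausdorff distance from a self-commensurating subgroup of $G$. Then every quasi-isometry from $G$ to a finitely generated group $H$ sends $P$ to a set at finite Hausdorff distance from a self-commensurating subgroup of $H$.
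\end{theorem}

It is natural to ask whether the second part of \cref{intro:main} holds for arbitrary subgroups. Both implications fail.

\begin{theorem}[\cref{sec:examples}]\label{intro:examples}
\leavevmode
\begin{enumerate}
\item There are a finitely generated group $G$ and a self-commensurating subgroup $P$ such that $\{P\}$ satisfies \textup{(I)} but not \textup{(U)}.
\item In $G'=G*\Z$ the subgroup $P$ is self-commensurating and $\{P\}$ satisfies \textup{(W)}. However, some quasi-isometry $G'\to G'$ is not a quasi-isometry of pairs $(G',\{P\})\to(G',\calQ)$ for any finite collection $\calQ$.
\end{enumerate}
\end{theorem}

So \cref{intro:main}(1) applies to collections that are not qi-characteristic, and its hypothesis cannot be weakened to (W).

The proof of \cref{intro:main} rests on the Baire category theorem. The difficulty is that the quasi-isometries with given constants do not form a group, so a bound on an open set cannot be spread by composing. For part (1) we pass to a minimal invariant set of quasi-isometries, where translations are enough to spread the bound. For part (2) we show that a uniform bound can be checked on balls of a fixed radius. This produces a minimal family on which uniformity fails, and Baire's theorem rules out such a family.

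Several ingredients are borrowed. The last step, in which the subgroups of $H$ appear as stabilizers, is the argument of \cite{MS22}, which goes back to Schwartz \cite{Sch95} and Kapovich and Leeb \cite{KaLe97}. The space of quasi-isometries is Gromov's topological coupling \cite{Gr93}. Mj \cite{Mj09} used Baire's theorem to obtain uniform constants for compact groups of quasi-isometries. Our use of Zorn's lemma is modelled on an argument for subshifts; see Ballier and Jeandel \cite{BJ13}. Under different hypotheses, subgroups are recognized by Vavrichek \cite{Va10}, who uses coarse separation and also treats commensurators, and by Margolis \cite{Ma21}, who treats almost normal subgroups.

We give two applications. The first answers a question raised in \cite[Example~3.4(6)]{MS22} and again in \cite[Section~4]{HMS}.

\begin{corollary}
Let $G=\Z^3*_{\Z}\Z^3$, amalgamated along maximal cyclic subgroups. The two factors form a qi-characteristic collection.
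\end{corollary}
\begin{proof}
As recorded in \cite[Example~3.4(6)]{MS22}, condition (I) follows from a theorem of Papasoglu \cite[Theorem~7.1]{Pa05}. Distinct vertex stabilizers of the Bass--Serre tree have cyclic intersection, so the factors are self-commensurating. Now apply \cref{intro:main}(2).
\end{proof}

For this particular group, the coarse separation methods of \cite{MSW11} should also give uniform constants. The point of the proof above is that no further geometry is needed. The second application extends \cite[Corollary~1.2]{MS22}, which concerns the number of filtered ends $\tilde e$.

\begin{corollary}
Let $P\le G$ satisfy the hypothesis of \cref{intro:single}, or belong to a collection as in \cref{intro:main} that satisfies \textup{(I)}. Then every finitely generated group $H$ quasi-isometric to $G$ has a self-commensurating subgroup $Q$ with $\tilde e(H,Q)=\tilde e(G,P)$.
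\end{corollary}
\begin{proof}
In both cases some quasi-isometry $G\to H$ sends $P$ to a set at finite Hausdorff distance from such a $Q$. It induces a bijection of filtered ends by \cite[Theorem~1.3]{MS22}.
\end{proof}

\subsection*{Organization}
\cref{sec:prelim} fixes notation and isolates the stabilizer argument. \cref{sec:individual} treats arbitrary subgroups, and \cref{sec:weak} treats finitely generated ones. The examples are built in \cref{sec:examples}.

\section{Cosets, commensurators and stabilizers}\label{sec:prelim}

Write $X\sim Y$ if $\Hdist(X,Y)<\infty$, and $\calN_r(X)$ for the closed $r$-neighborhood of $X$. A set is \emph{$s$-connected} if any two of its points are joined by a sequence in the set with steps of length at most $s$. A subgroup is finitely generated if and only if it is $s$-connected for some $s$.

For subgroups $P,P'$ we have $P\sim P'$ if and only if they are commensurable. Indeed, if $P\subseteq\calN_r(P')$, then finitely many right cosets of $P'$ cover $P$. Since $gP\sim gPg^{-1}$, it follows that
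\[\Comm_G(P)=\{g\in G\colon gP\sim P\}.\]
If $P$ has finite index in $\Comm_G(P)$, then $\Comm_G(P)$ is self-commensurating and $\Comm_G(P)\sim P$. We often use the fact that, for finite $\calP$, a bounded set meets only finitely many members of $G/\calP$.

For $\lambda\geq1$, let $\QI_\lambda(G,H)$ be the set of maps $f\colon G\to H$ such that $H=\calN_\lambda(f(G))$ and
\[\lambda^{-1}\dist(x,y)-\lambda\le\dist(f(x),f(y))\le\lambda\dist(x,y)+\lambda\]
for all $x,y\in G$. It is closed in the Polish space $H^G$ of all maps with the topology of pointwise convergence. The subset on which $f(e)$ lies in a given finite set is compact. The groups $G$ and $H$ act on $\QI_\lambda(G,H)$ by commuting homeomorphisms, by precomposition and postcomposition with left translations. We denote by $\bar f$ a quasi-inverse of $f$, with constants depending only on those of $f$.

The next lemma condenses the stabilizer argument of \cite[Section~4]{MS22}.

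\begin{lemma}\label{lem:stabilizer}
Let a finitely generated group $H$ act on a set $\calC$, and let $(Y_c)_{c\in\calC}$ be non-empty subsets of $H$. Suppose that every bounded set meets $Y_c$ for only finitely many $c$, and that $\Hdist(hY_c,Y_{hc})\le M$ for all $h$ and $c$. Then $\calC$ has finitely many orbits, and $Y_c\sim H_c$ for each $c$, where $H_c$ is the stabilizer of $c$.
\end{lemma}
\begin{proof}
Let $\calC_0$ be the finite set of those $c$ for which $Y_c$ meets $\calN_M(e)$. If $y\in Y_c$, then $y^{-1}c\in\calC_0$. Hence $\calC_0$ meets every orbit. Moreover, $Y_c$ is covered by finitely many right cosets of $H_c$, so it lies in a bounded neighborhood of $H_c$. Conversely, $H_cy\subseteq\calN_M(Y_c)$ for any $y\in Y_c$.
\end{proof}

\section{Quasi-isometry invariance without uniform constants}\label{sec:individual}

The following theorem makes no assumption on the subgroups. It gives the direct implication in \cref{intro:main}(1). For the converse, take $H=G$ and compare an arbitrary quasi-isometry with the identity.

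\begin{theorem}\label{thm:individual}
Let $\calP$ be a finite collection of subgroups of a finitely generated group $G$ that satisfies \textup{(I)}, and let $\hat\calP=\{\Comm_G(P)\colon P\in\calP\}$. Every finitely generated group $H$ quasi-isometric to $G$ has a finite collection $\calQ$ of subgroups such that all quasi-isometries $G\to H$ are quasi-isometries of pairs $(G,\hat\calP)\to(H,\calQ)$.

If each member of $\calP$ has finite index in its commensurator, then $\hat\calP$ can be replaced by $\calP$, and the members of $\calQ$ are self-commensurating.
\end{theorem}

\begin{proof}
Fix $q\in\QI_\lambda(G,H)$. For a quasi-isometry $f\colon G\to H$ put
\[m(f)=\sup_{A\in G/\calP}\ \inf_{A'\in G/\calP}\Hdist(f(A),q(A')).\]
This is finite, by (I) applied to $\bar q\circ f$. It does not change when $f$ is precomposed with a left translation. For $h\in H$ the triangle inequality gives
\begin{equation}\label{eq:triangle}
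m(hf)\le m(f)+m(hq).
\end{equation}

\setcounter{step}{0}
\begin{step}
For each $n$, the set $E_n=\{f\in\QI_\lambda(G,H)\colon m(f)\le n\}$ is closed.
\end{step}
Let $f_j\to f$ with $f_j\in E_n$, and let $a\in A\in G/\calP$. Choose $A_j'\in G/\calP$ with $\Hdist(f_j(A),q(A_j'))\le n$. Since $f_j(a)$ is eventually constant, all the $A_j'$ meet one bounded set. After passing to a subsequence, they equal one coset $A'$. Then $f(A)\subseteq\calN_n(q(A'))$. Given $y\in q(A')$, choose $a_j\in A$ with $\dist(f_j(a_j),y)\le n$. The sequence $a_j$ is bounded, so it has a constant subsequence, and $y\in\calN_n(f(A))$.

\begin{step}
The number $M=\sup_{h\in H}m(hq)$ is finite.
\end{step}
Every non-empty closed $(G\times H)$-invariant subset of $\QI_\lambda(G,H)$ meets the compact set $\{f\colon f(e)=e\}$. By Zorn's lemma there is a minimal one, $\Omega$. By Baire's theorem, the interior $U$ of $E_n\cap\Omega$ in $\Omega$ is non-empty for some $n$. The set $U$ is $G$-invariant, so minimality gives $\Omega=HU$.

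The compact set $\{f\in\Omega\colon\dist(f(e),e)\le\lambda\}$ is therefore covered by finitely many translates $h_1U,\dots,h_kU$. This compact set meets every $G$-orbit in $\Omega$, so $\Omega=h_1U\cup\dots\cup h_kU$. By \eqref{eq:triangle}, $m$ is bounded on $\Omega$, say by $n'$.

Fix $f\in\Omega$. By (I) applied to $\bar f\circ q$, there is $n''$ such that each $q(A)$ is within Hausdorff distance $n''$ of some $f(A')$. Hence $m(hq)\le n''+m(hf)\le n''+n'$ for every $h\in H$.

\begin{step}
Construction of $\calQ$.
\end{step}
Let $\calC$ be the set of $\sim$-classes in $G/\calP$, and let $|c|$ be the union of the cosets in the class $c$. The rule $h[A]=[A']$, where $hq(A)\sim q(A')$, defines an action of $H$ on $\calC$. Put $Y_c=q(|c|)$. Step 2 gives $hY_c\subseteq\calN_M(Y_{hc})$. The same inclusion for $h^{-1}$ and $hc$ shows that $\Hdist(hY_c,Y_{hc})\le M$. A bounded set meets $Y_c$ for only finitely many $c$, so \cref{lem:stabilizer} applies.

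Let $c_1,\dots,c_l$ represent the orbits, and let $\calQ=\{H_{c_1},\dots,H_{c_l}\}$. Then
\begin{equation}\label{eq:close}
\Hdist(Y_{hc_i},hH_{c_i})\le M+\Hdist(Y_{c_i},H_{c_i})<\infty,
\end{equation}
and the bound does not depend on $h$.

\begin{step}
The collection $\calQ$ has the stated properties.
\end{step}
Let $P\in\calP$. The set $|[P]|$ contains $\Comm_G(P)$. For each $P'\in\calP$, the cosets of $P'$ in $[P]$ form at most one $\Comm_G(P)$-orbit, and the union of that orbit lies in a bounded neighborhood of $\Comm_G(P)$. Thus $|[P]|\sim\Comm_G(P)$. By translation, $\Hdist(|[gP]|,g\Comm_G(P))$ is bounded independently of $g$. Together with \eqref{eq:close}, this shows that $q$ is a quasi-isometry of pairs $(G,\hat\calP)\to(H,\calQ)$.

By (I), any self quasi-isometry of $G$ permutes the sets $|c|$ up to a bounded error, so it is a quasi-isometry of pairs $(G,\hat\calP)\to(G,\hat\calP)$. Any quasi-isometry $f\colon G\to H$ is at finite distance from $q\circ(\bar q\circ f)$, and the first statement follows.

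Suppose now that $P\sim\Comm_G(P)$ for all $P\in\calP$. Then the identity is a quasi-isometry of pairs $(G,\calP)\to(G,\hat\calP)$. Also $Y_{[A]}\sim q(A)$, so $Y_c\sim Y_{c'}$ only if $c=c'$. If $h$ commensurates $H_c$, then $Y_{hc}\sim hH_c\sim H_c\sim Y_c$, and so $h\in H_c$.
\end{proof}

\begin{example}\label{ex:lattice}
A familiar example shows that passing to commensurators is necessary. Let $G$ be the product of two closed hyperbolic surface groups, and let $\calP$ consist of the two factors. Quasi-isometries of $\mathbb H^2\times\mathbb H^2$ preserve the product structure, up to exchanging the factors and up to an error depending only on their constants \cite{KKL98}. So (U) holds.

Let $H$ be an irreducible cocompact lattice in $\mathrm{PSL}_2(\mathbb R)^2$. A subgroup of $H$ at finite Hausdorff distance from the image of a factor would act cocompactly on one plane and fix a point of the other. It would be abelian, since $H$ projects injectively to both factors. No abelian group acts cocompactly on $\mathbb H^2$ by isometries, so there is no such subgroup.
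\end{example}

\section{Uniform constants for finitely generated subgroups}\label{sec:weak}

Let $G$ be a finitely generated group. Fix a set $\mathcal S$ of representatives of the conjugacy classes of finitely generated self-commensurating subgroups. Then $G/\mathcal S$ is countable. Commensurable subgroups have the same commensurator, so distinct members of $G/\mathcal S$ are at infinite Hausdorff distance.

Give the set $2^G$ of subsets of $G$ the product topology, and let $G$ act on it by left translation. Call a family $\calY\subseteq2^G$ \emph{uniform} if there are a finite set $\calF\subseteq\mathcal S$ and a number $M$ such that every non-empty member of $\calY$ is within Hausdorff distance $M$ of a member of $G/\calF$.

\begin{theorem}\label{thm:families}
Let $\calY\subseteq2^G$ be a closed $G$-invariant family of $s$-connected sets, for a fixed $s$. If every non-empty member of $\calY$ is at finite Hausdorff distance from a self-commensurating subgroup, then $\calY$ is uniform.
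\end{theorem}

The proof uses a local-to-global principle.

\begin{lemma}\label{lem:local}
Given a finite set $\calF\subseteq\mathcal S$ and numbers $M$ and $s$, there is $r$ with the following property. Let $Y\subseteq G$ be non-empty and $s$-connected. Suppose that for each $y\in Y$ there are $Z_y\subseteq G$ and $B_y\in G/\calF$ such that
\[Y\cap\calN_r(y)=Z_y\cap\calN_r(y)\qquad\text{and}\qquad\Hdist(Z_y,B_y)\le M.\]
Then all the $B_y$ are equal to one coset $B$, and $\Hdist(Y,B)\le M$.
\end{lemma}
\begin{proof}
Finitely many members of $G/\calF$ meet $\calN_{M+s}(e)$. For any two distinct ones, choose a point in one of them at distance more than $2M$ from the other. Let $\calN_{r_0}(e)$ contain the chosen points. Choose $t$ so that each member of $\calF$ is $t$-connected, and put $r=r_0+2M+s+t$.

Let $y,y'\in Y$ with $\dist(y,y')\le s$. Both $B_y$ and $B_{y'}$ meet $\calN_{M+s}(y)$. If they differ, then one of them contains a point $x\in\calN_{r_0}(y)$ at distance more than $2M$ from the other. But $Z_y$ and $Z_{y'}$ agree on $\calN_{r_0+M}(y)$. One of these two sets has a point within $M$ of $x$, so both do, and $x$ is within $2M$ of both cosets. This contradiction shows that $B_y=B_{y'}$. As $Y$ is $s$-connected, $B_y=B$ does not depend on $y$, and $Y\subseteq\calN_M(B)$.

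In particular $B\cap\calN_M(Y)$ is non-empty. Suppose that $x\in B$ is within $M$ of $y\in Y$, and that $x'\in B$ is within $t$ of $x$. There is $z\in Z_y$ within $M$ of $x'$. Since $\dist(y,z)\le2M+t\le r$, we have $z\in Y$. So $x'\in\calN_M(Y)$. As $B$ is $t$-connected, $B\subseteq\calN_M(Y)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:families}]
Suppose that $\calY$ is not uniform.

\setcounter{step}{0}
\begin{step}
There is a minimal non-uniform closed invariant subfamily of $\calY$.
\end{step}
By Zorn's lemma, it is enough to show that a chain $(\calZ_\alpha)$ of non-uniform closed invariant subfamilies has non-uniform intersection $\calZ$. Suppose that $\calZ$ is uniform, with data $\calF$ and $M$, and take $r$ from \cref{lem:local}. The subsets of $G$ that agree on $\calN_r(e)$ with some member of $\calZ$ form an open set containing $\calZ$. By compactness, this open set contains some $\calZ_\alpha$.

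If $y\in Y\in\calZ_\alpha$, then $y^{-1}Y\in\calZ_\alpha$. So $Y$ agrees on $\calN_r(y)$ with a member of $\calZ$, which is non-empty because it contains $y$. \cref{lem:local} now shows that $\calZ_\alpha$ is uniform, a contradiction.

\begin{step}
No such minimal subfamily $\calZ$ exists.
\end{step}
A self-commensurating subgroup at finite Hausdorff distance from an $s$-connected set is finitely generated. Hence the non-empty locally compact space $\calZ\setminus\{\emptyset\}$ is covered by the countably many sets
\[\{Y\in\calZ\colon\Hdist(Y,B)\le n\},\qquad B\in G/\mathcal S,\ n\in\mathbb N.\]
Each of them is closed: it is defined by the conditions $Y\subseteq\calN_n(B)$ and $Y\cap\calN_n(b)\ne\emptyset$ for $b\in B$. By Baire's theorem, one of them contains a non-empty open subset $U$ of $\calZ$. The family $GU$ is uniform. Its complement in $\calZ$ is a proper closed invariant subfamily, so it is uniform by minimality. Thus $\calZ$ is the union of two uniform families, and is uniform.

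The two steps contradict each other, which proves the theorem.
\end{proof}

\begin{theorem}\label{thm:single}
Let $P\le G$ be finitely generated. Suppose that, for every quasi-isometry $f\colon G\to G$, the set $f(P)$ is at finite Hausdorff distance from a self-commensurating subgroup. Let $H$ be a finitely generated group and let $\lambda\ge1$. Then there are a finite collection $\calF$ of self-commensurating subgroups of $H$ and a number $M$ such that every $f\in\QI_\lambda(G,H)$ sends each coset of $P$ to within Hausdorff distance $M$ of a member of $H/\calF$.
\end{theorem}
\begin{proof}
Consider the $H$-invariant family
\[\calY_\lambda(H)=\{f(P)\colon f\in\QI_\lambda(G,H)\}\cup\{\emptyset\}.\]
It contains all the sets $f(gP)$, and its members are $s$-connected for a common $s$. It is also closed. Indeed, suppose that $f_j(P)\to Y$ and $y\in Y$. After precomposing with elements of $P$, we have $f_j(e)=y$ for large $j$. A subsequence then converges to some $f\in\QI_\lambda(G,H)$. The preimages of any given ball under these maps lie in a common finite set, so $Y=f(P)$.

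By \cref{thm:families}, it now suffices to show that $Y=q(P)$ is at finite Hausdorff distance from a self-commensurating subgroup, for each quasi-isometry $q\colon G\to H$. For $H=G$ this is the hypothesis. So $\calY_\mu(G)$ is uniform for every $\mu$.

For general $H$, the maps $\bar q\circ h\circ q$ with $h\in H$ lie in a single $\QI_\mu(G,G)$. So there are a finite set $\calF_0\subseteq\mathcal S$, a number $M_0$, and cosets $B_h\in G/\calF_0$ such that $\Hdist(hY,q(B_h))\le M_0$ for all $h$. We have $B_h=B_k$ if and only if $hY\sim kY$. Hence $k\cdot B_h=B_{kh}$ defines an action of $H$ on $\calC=\{B_h\colon h\in H\}$. The sets $q(B)$ with $B\in\calC$ satisfy the hypotheses of \cref{lem:stabilizer}, with constant $2M_0$. It follows that $Y\sim Q$, where $Q=\{h\colon hY\sim Y\}$. Finally $\Comm_H(Q)=\{h\colon hQ\sim Q\}=Q$.
\end{proof}

\begin{corollary}\label{cor:weak}
Let $\calP$ be a finite collection of finitely generated subgroups of $G$, each of finite index in its commensurator. If $\calP$ satisfies \textup{(W)}, then it satisfies \textup{(U)}.
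\end{corollary}
\begin{proof}
Each $gP'\in G/\calP$ is at finite Hausdorff distance from the self-commensurating subgroup $g\Comm_G(P')g^{-1}$. So \cref{thm:single} applies to every $P\in\calP$. Given $\lambda$, it provides a finite collection $\calF$ and a number $M$ that work for all of $\calP$, with $H=G$.

For each $F\in\calF$ that is at finite Hausdorff distance from a member of $G/\calP$, fix one such member $A_F$. Let $f\in\QI_\lambda(G,G)$ and $A\in G/\calP$, and choose $gF$ within Hausdorff distance $M$ of $f(A)$. By (W), the coset $A_F$ is defined, and
\[\Hdist(f(A),gA_F)\le M+\Hdist(F,A_F).\]
This bound depends only on $\lambda$. The same argument applied to $\bar f$ gives the other half of the definition of a quasi-isometry of pairs.
\end{proof}

Condition (U) is invariant under quasi-isometries of pairs, so it passes from $\calP$ to $\calQ$. This completes the proof of \cref{intro:main}.

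\section{Infinitely generated subgroups}\label{sec:examples}

This section proves \cref{intro:examples}. We first describe a group $\Pi$ of permutations in which individual bounds exist but are not uniform. We encode $\Pi$ by finitely many subgroups of a finitely generated group $G_0$. Then we attach free abelian groups along these subgroups, which forces quasi-isometries to respect them. Controlling quasi-isometries through a tree of spaces is a known method; see \cite{MSW11}, and \cite{HMM26} for its use in prescribing the quasi-isometry group of a metric space.

\subsection{A group of permutations}

Let $\xi,\eta$ be involutions generating the dihedral group of order $8$. Take the Cartesian product of copies of this group, indexed by the pairs of integers $j<l$, with coordinate projections $p_{jl}$. For $i\in\Z$, let $a_i$ be the element whose $(j,l)$-coordinate is $\xi$ if $i=j$, is $\eta$ if $i=l$, and is trivial otherwise. The group $C$ generated by the $a_i$ lies in a Cartesian power of a finite group, so it is locally finite. The commutator $\zeta_{jl}=[a_j,a_l]$ is a central involution of $C$ whose only non-trivial coordinate is $(j,l)$.

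Let $\Lambda=C\rtimes\langle t\rangle$, where $ta_it^{-1}=a_{i+1}$. It is generated by $a=a_0$ and $t$. For $k\ge1$ put $\zeta_k=\zeta_{0k}$ and $C_k=\{c\in C\colon p_{0k}(c)=1\}$. Let $\calE$ be the additive group of bounded functions $f\colon\Lambda\to\Z$ such that
\begin{equation}\label{eq:E}
f(xt)=f(x),\qquad f(x\zeta_k)-f(x)=f(y\zeta_k)-f(y)
\end{equation}
for all $x\in\Lambda$, $k\ge1$ and $y\in xC_k$. It is invariant under left translation.

\begin{lemma}\label{lem:E}
\leavevmode
\begin{enumerate}
\item For each $f\in\calE$ there is $k_0$ such that $f(x\zeta_k)=f(x)$ for all $x\in\Lambda$ and all $k>k_0$.
\item For each $k\geq1$ there is $f_k\in\calE$, with values in $\{0,1\}$, such that $f_k(\zeta_k)=1$ and $f_k(\zeta_j)=0$ for $j\ne k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x=ct^j$ with $c\in C$. Conditions \eqref{eq:E} say that $f(ct^j)=f(c)$, and that $\partial_{jl}f(c)=f(c\zeta_{jl})-f(c)$ depends only on $p_{jl}(c)$.

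For (1), suppose that $\partial_{jl}f$ is not identically zero for $n$ pairs $(j,l)$. Average over the finite image of $C$ in these $n$ coordinates. Each of the $n$ functions is non-zero on at least one eighth of that image. So there is $c$ at which at least $n/16$ of them are non-zero and have the same sign. Let $\zeta$ be the product of the corresponding elements $\zeta_{jl}$. Multiplication by one of them does not change the other coordinates, so $|f(c\zeta)-f(c)|\ge n/16$. As $f$ is bounded, $\partial_{jl}f$ vanishes for all but finitely many pairs. This proves (1).

For (2), let $f_k(ct^j)=1$ if $p_{0k}(c)=p_{0k}(\zeta_k)$, and let $f_k(ct^j)=0$ otherwise.
\end{proof}

Let $B=\langle z\rangle\times\Lambda$, with $z$ of infinite order. The \emph{height} of $z^nx$ is $n$. For $f\colon\Lambda\to\Z$ define a permutation of $B$ by $\pi_f(z^nx)=z^{n+f(x)}x$. Identify $b\in B$ with left translation by $b$. Since $\calE$ is translation invariant,
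\[\Pi=\{b\circ\pi_f\colon b\in B,\ f\in\calE\}\]
is a group. Define two subsets of $B^4$:
\begin{align*}
R_1&=\{(b,\ bz,\ bt,\ baz^m)\colon b\in B,\ m\in\Z\},\\
R_2&=\{(b,\ b\zeta_kz^m,\ b',\ b'\zeta_kz^m)\colon b\in B,\ m\in\Z,\ k\ge1,\ b'\in bC_k\langle z\rangle\}.
\end{align*}

\begin{lemma}\label{lem:Pi}
A permutation $\pi$ of $B$ lies in $\Pi$ if and only if it preserves $R_1$ and $R_2$ and the height is bounded on $\pi(\Lambda)$.
\end{lemma}
\begin{proof}
Left translations preserve both sets. Members of $\Pi$ that fix $e$ have the form $\pi_f$ with $f\in\calE$, so we may assume $\pi(e)=e$. Preserving $R_1$ means that $\pi(bz)=\pi(b)z$, $\pi(bt)=\pi(b)t$ and $\pi(ba)\in\pi(b)a\langle z\rangle$ for all $b$. Such a map induces the identity on $B/\langle z\rangle$. So preserving $R_1$ is equivalent to $\pi=\pi_f$ for some $f$ with $f(xt)=f(x)$. The map $\pi_f$ preserves $R_2$ exactly when the second equation in \eqref{eq:E} holds. The height is bounded on $\pi_f(\Lambda)$ exactly when $f$ is bounded.
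\end{proof}

\subsection{Encoding the permutations by subgroups}

Let $\Sigma$ be the group of finitely supported permutations of $B$. The group $\Sigma^4$ acts coordinatewise on $B^4$, and hence on the vector space $W=\F_2[B^4]$ with basis $(w_{\mathbf b})_{\mathbf b\in B^4}$. Put
\[N=W\rtimes\Sigma^4,\qquad D=N\times N.\]
Any permutation $\pi$ of $B$ induces automorphisms of $N$ and $D$, both denoted $\pi_*$. It acts by conjugation on each copy of $\Sigma$, and by $w_{\mathbf b}\mapsto w_{\pi\mathbf b}$ on $W$. In particular $B$ acts on $D$, and we define
\[G_0=D\rtimes B.\]
This group is generated by $z,a,t$, the element $w_{(e,e,e,e)}$ in each copy of $W$, and the transpositions $(e\ z)$, $(e\ a)$, $(e\ t)$ in each copy of $\Sigma$. It maps onto $\Z^2$ with locally finite kernel $D\rtimes C$. Hence its asymptotic dimension is at most $2$ \cite{DS06}.

Let $D_1=N\times1$ and $D_2=1\times N$, and let $D_3$ be the diagonal of $D$. Let $D_4,\dots,D_{11}$ be the groups $N'\times N$, where $N'$ is one of the following eight subgroups of $N$:
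\begin{equation}\label{eq:list}
W,\quad\text{a factor of }\Sigma^4,\quad\text{the diagonal of }\Sigma^4,\quad\F_2[R_1],\quad\F_2[R_2].
\end{equation}
All the $D_i$ are $\Pi$-invariant. Define subgroups of $G_0$ by
\[K_0=G_0,\qquad K_i=D_iB\quad(1\le i\le11),\qquad K_{12}=D\Lambda.\]

\begin{lemma}\label{lem:exact}
Let $D'$ be trivial or one of $D_1,\dots,D_{11}$, and let $d\in D$. If, for some $r$, we have $db\in\calN_r(D'B)$ for infinitely many $b\in B$, then $d\in D'$.
\end{lemma}
\begin{proof}
For finite $X\subseteq B$, let $D(X)=(\F_2[X^4]\rtimes\mathrm{Sym}(X)^4)^2\le D$. If $X$ and $X'$ are disjoint, then $D(X)$ and $D(X')$ generate their direct product. Inspection of the list shows that if $d\in D(X)$, $d'\in D(X')$ and $dd'\in D'$, then $d\in D'$.

If $db\in\calN_r(D'B)$, then $b^{-1}db\in D'v$, where $v$ lies in a finite subset of $D$ depending only on $r$. Choose $X$ so that $D(X)$ contains $d$ and this finite subset. Then $d\,b_*(v)^{-1}\in D'$ and $b_*(v)\in D(bX)$. All but finitely many $b$ satisfy $bX\cap X=\emptyset$, so $d\in D'$.
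\end{proof}

\begin{lemma}\label{lem:affine}
Let $\alpha\colon D\to D$ be a bijection that permutes the left cosets of each of $D_1,\dots,D_{11}$. Then $\alpha(d)=d_0\pi_*(d)$ for some $d_0\in D$ and some permutation $\pi$ of $B$ that preserves $R_1$ and $R_2$.
\end{lemma}
\begin{proof}
We may assume that $\alpha(1)=1$. From $D_1$, $D_2$ and $D_3$ we get $\alpha=\theta\times\theta$ for a bijection $\theta$ of $N$. The points $(nn',n')$ and $(n,1)$ lie in one coset of $D_3$, so $\theta(nn')\theta(n')^{-1}=\theta(n)$. Thus $\theta$ is an automorphism, and it preserves each subgroup in \eqref{eq:list}.

Every automorphism of $\Sigma$ is conjugation by a unique permutation of $B$ \cite[Theorem~8.2A]{DM96}. Since $\theta$ preserves the diagonal of $\Sigma^4$, the same permutation $\pi$ occurs on all four factors. The stabilizer of $\mathbf b$ in $\Sigma^4$ has infinite orbits on all other tuples, so $w_{\mathbf b}$ is the only non-zero element of $W$ that it fixes. Therefore $\theta(w_{\mathbf b})=w_{\pi\mathbf b}$. So $\theta=\pi_*$, and $\pi$ preserves $R_1$ and $R_2$.
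\end{proof}

Let $\Gamma$ be the group of permutations of $G_0$ of the form
\[db\longmapsto d_0\,\pi_*(d)\,\pi(b)\qquad(d\in D,\ b\in B),\]
with $d_0\in D$ and $\pi\in\Pi$. It contains the left translations. For $f\in\calE$ put
\[\sigma_f(db)=(\pi_f)_*(d)\,b.\]
Every element of $\Gamma$ is at finite distance from some $\sigma_f$ followed by a left translation.

The map $\sigma_f$ commutes with right multiplication by $B$. For a generator $s\in D$ we have
\[\sigma_f(dbs)=\sigma_f(db)\,(b^{-1}\pi_fb)_*(s).\]
The permutation $b^{-1}\pi_fb$ multiplies each point by some $z^m$ with $|m|\le\|f\|_\infty$. So the last factor lies in a finite set that depends only on $\|f\|_\infty$. Since $\sigma_f^{-1}=\sigma_{-f}$, the map $\sigma_f$ is bi-Lipschitz, with a constant depending only on $\|f\|_\infty$. In particular, the elements of $\Gamma$ are quasi-isometries.

\subsection{The group $G$ and its quasi-isometries}

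For $0\le i\le12$ let $A_i=\Z^{4+3i}$, and define
\[G=\langle\,G_0,A_0,\dots,A_{12}\mid[K_i,A_i]=1\ \text{for all } i\,\rangle,\qquad V_i=K_i\times A_i.\]
Generate $G$ by the generators of $G_0$ and bases of the $A_i$. The subgroups $G_0$, $V_0$ and $A_i$ are retracts of $G$, and are isometrically embedded. Let $\rho\colon G\to G_0$ be the retraction that kills all the $A_i$.

\begin{lemma}\label{lem:extend}
For $f\in\calE$ there is a bijection $\tilde\sigma_f$ of $G$ that fixes $e$ and satisfies $\rho\tilde\sigma_f=\sigma_f\rho$. It is bi-Lipschitz, with a constant depending only on $\|f\|_\infty$.
\end{lemma}
\begin{proof}
The presentation shows that $\ker\rho$ is the free product of the groups $gA_ig^{-1}$, indexed by $i$ and $gK_i\in G_0/K_i$. The map $\sigma_f$ permutes the cosets of each $K_i$. It therefore induces an automorphism $\hat\sigma_f$ of $\ker\rho$, which sends $gsg^{-1}$ to $\sigma_f(g)s\sigma_f(g)^{-1}$ for $s\in A_i$. Put $\tilde\sigma_f(vg)=\hat\sigma_f(v)\sigma_f(g)$ for $v\in\ker\rho$ and $g\in G_0$. This map commutes with right multiplication by each $A_i$, and it acts as $\sigma_f$ along cosets of $G_0$. Its inverse is $\tilde\sigma_{-f}$.
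\end{proof}

In the next two proofs, a constant is \emph{controlled} if it depends only on the quasi-isometry constants of $\sigma$.

\begin{proposition}\label{prop:vertex}
A quasi-isometry $\sigma\colon G\to G$ sends each coset of $V_i$ to within controlled Hausdorff distance of a coset of the same $V_i$.
\end{proposition}
\begin{proof}
The group $G$ is the fundamental group of a star-shaped graph of groups, with center $V_0$, leaves $V_1,\dots,V_{12}$ and edge groups $K_1,\dots,K_{12}$. Regard the vertices and edges of its Bass--Serre tree as cosets. Placing $x\in G$ at the vertex $xV_0$ divides $G$ into two \emph{sides} of each edge $E$. A step from $x$ to $xs$ in the Cayley graph changes this vertex only if $s\in A_i$ with $i\ge1$, and it then crosses exactly the edges $xK_i$ and $xsK_i$. So every path between the two sides of $E$ meets $E$.

Each $\calN_r(E)$ lies in a translate of $\calN_r(G_0)$. It has asymptotic dimension at most $2$, so it contains no quasi-isometrically embedded $\Z^4$.

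Fix $g\in G$ and $i$. Identify $A_i$ with $\Z^n$, where $n\ge4$, with the sup norm. Put $\phi(x)=\sigma(gx)$ for $x\in\Z^n$.

\setcounter{step}{0}
\begin{step}
There is a controlled $R$ such that, for each edge $E$, all points of $\phi(\Z^n)\setminus\calN_R(E)$ lie on one side of $E$.
\end{step}
We use the Hex theorem \cite{Ga79}: if the lattice points of a box in $\Z^4$ are colored by $1,2,3,4$, then for some $j$ a path of color $j$, with steps of sup norm at most $1$, joins the two faces orthogonal to the $j$th axis. (The statement for boxes follows from the one for cubes by repeating layers.)

Choose a controlled $r$ such that $\|x-x'\|\le2$ implies $\dist(\phi(x),\phi(x'))\le r$. By the bound on asymptotic dimension, $\calN_r(E)$ can be colored by $1,2,3$ so that monochromatic $r$-connected sets have diameter at most a controlled $\delta$. Give the rest of $G$ color $4$. An $r$-connected set of color $4$ lies on one side of $E$. Choose a controlled $m$ such that $\|x-x'\|\ge m/2$ implies $\dist(\phi(x),\phi(x'))>\delta$. Choose a controlled $R$ such that $\|x-x'\|\le m$ implies $\dist(\phi(x),\phi(x'))\le R$.

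Suppose that $\phi(x)$ and $\phi(x')$ lie outside $\calN_R(E)$. After permuting coordinates, $\ell=\|x-x'\|$ is attained in the fourth coordinate. Choose a path $x=x_0,\dots,x_\ell=x'$ with steps of norm $1$; its fourth coordinate is strictly monotone. On the lattice points of $[0,m]^3\times[0,\ell]$ define
\[\psi(u,j)=x_j+(u,0,\dots,0).\]
Adjacent points have images at distance at most $2$. Also $|j-j'|\le\|\psi(u,j)-\psi(u',j')\|$, and hence $\|u-u'\|\le2\|\psi(u,j)-\psi(u',j')\|$.

Color the box through $\phi\circ\psi$. By the choice of $m$, no path of color $1$, $2$ or $3$ joins the corresponding faces. So a path of color $4$ joins the faces $j=0$ and $j=\ell$. The images of its endpoints lie on one side of $E$, and they are within $R$ of $\phi(x)$ and $\phi(x')$ respectively. So $\phi(x)$ and $\phi(x')$ lie on that side too.

\begin{step}
The set $\phi(\Z^n)$ lies in $\calN_R(V)$ for some vertex $V$.
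\end{step}
Orient each edge $E$ towards the side containing the non-empty set $\phi(\Z^n)\setminus\calN_R(E)$. There is no infinite directed ray. Otherwise $\phi(0)$ would lie behind all but finitely many of its edges, and so within $R$ of infinitely many edge cosets. Hence some vertex $V$ has all its edges pointing inwards. Each point of $\phi(\Z^n)$ either lies in $V$ or lies behind an incident edge $E\subseteq V$. In both cases it lies in $\calN_R(V)$.

\begin{step}
The set $\sigma(gV_i)$ is at controlled Hausdorff distance from a coset of $V_i$.
\end{step}
Let $V\neq V'$ be vertices, and let $E$ be an edge between them. A point of $V$ lies either in $E$ or on the same side as the vertex $V$, and similarly for $V'$. So every path from the coset $V$ to the coset $V'$ meets $E$, and $\calN_r(V)\cap\calN_r(V')\subseteq\calN_r(E)$ for all $r$. Hence a quasi-isometrically embedded $\Z^n$ lies in a bounded neighborhood of at most one vertex.

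The sets $gkA_i=gA_ik$, for $k\in K_i$, cover $gV_i$ and are at finite Hausdorff distance from each other. By Step 2, $\sigma(gV_i)\subseteq\calN_R(V)$ for a single vertex $V$. In the same way, $\bar\sigma(V)$ lies in a controlled neighborhood of a vertex $V'$. Then $gV_i$ lies in a bounded neighborhood of $V'$, so $V'=gV_i$. Thus $\Hdist(\sigma(gV_i),V)$ is controlled.

Finally, the asymptotic dimension of $V_j$ lies between $4+3j$ and $6+3j$. It therefore determines $j$, and $V$ is a coset of $V_i$.
\end{proof}

\begin{proposition}\label{prop:descend}
For every quasi-isometry $\sigma\colon G\to G$ there is $\gamma\in\Gamma$ such that $\rho\circ\sigma$ is at finite distance from $\gamma\circ\rho$.
\end{proposition}
\begin{proof}
We first treat one coset of $V_0$. By \cref{prop:vertex}, after composing with left translations on both sides, we may assume that the coset is $V_0$ and that $\Hdist(\sigma(V_0),V_0)$ is controlled. Let $\rho_0\colon G\to V_0$ be the retraction that kills $A_1,\dots,A_{12}$. Then $\varphi=\rho_0\sigma|_{V_0}$ and $\bar\varphi=\rho_0\bar\sigma|_{V_0}$ are quasi-inverse quasi-isometries of $V_0$, with controlled constants. Write the points of $V_0$ as $dby$, with $d\in D$, $b\in B$ and $y\in A_0$.

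\setcounter{step}{0}
\begin{step}
Let $K$ be one of $K_1,\dots,K_{12}$ or $B$. Both $\varphi$ and $\bar\varphi$ send each coset of $K$ in $V_0$ into a controlled neighborhood of a coset of $K$.
\end{step}
For $K_i$ this follows from \cref{prop:vertex}, because $\rho_0(V_i)=K_i$. For $B=K_1\cap K_2$, consider a point $(n_1',n_2')by$ within $r$ of both $(1,n_2)K_1y_1$ and $(n_1,1)K_2y_2$. The elements $b_*^{-1}({n_j'}^{-1}n_j)$ for $j=1,2$, and the element $y^{-1}y_1$, lie in finite sets that depend only on $r$. So the distance from this point to $(n_1,n_2)by_1$ is bounded in terms of $r$. The claim for $B$ follows.

\begin{step}
There are $d_0\in D$ and a permutation $\pi$ preserving $R_1$ and $R_2$ such that $\varphi(dB)\sim d_0\pi_*(d)B$ for all $d\in D$.
\end{step}
By Step 1, $\varphi(dB)$ lies in a bounded neighborhood of some $d'B$, and $\bar\varphi(d'B)$ lies in a bounded neighborhood of some $d''B$. \cref{lem:exact}, applied after projecting by $\rho$, gives $d''=d$. So $\varphi(dB)\sim d'B$. By the same lemma, $d'=\alpha(d)$ is unique. The map $\alpha$ is a bijection, whose inverse is obtained from $\bar\varphi$.

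Suppose that $d_1D_i=d_2D_i$. Then $d_1B$ and $d_2B$ lie in one coset of $K_i$. So $\alpha(d_1)B$ and $\alpha(d_2)B$ lie in a bounded neighborhood of one coset of $K_i$, and \cref{lem:exact} gives $\alpha(d_1)D_i=\alpha(d_2)D_i$. The same holds for $\alpha^{-1}$. Now apply \cref{lem:affine}.

\begin{step}
The point $\rho\varphi(dby)$ is at controlled distance from $d_0\pi_*(d)\pi(b)$, and $\pi\in\Pi$.
\end{step}
Since $dBy\sim dB$, Steps 1 and 2 and \cref{lem:exact} show that $\rho\varphi(dby)$ is at controlled distance from $\alpha(d)\beta$, for some $\beta\in B$. Let $\tau$ be the generator $(w_{(e,e,e,e)},1)\in D$. The point $dby$ is adjacent to $d\,b_*(\tau)\,by$, and
\[\alpha(d\,b_*(\tau))=\alpha(d)\,\pi(b)_*(\tau).\]
So $\alpha(d)\beta$ is at controlled distance from $\alpha(d)\,\pi(b)_*(\tau)\,\beta'$ for some $\beta'\in B$. It follows that $(\beta^{-1}\pi(b))_*(\tau)$ lies in a finite set depending only on the constants of $\sigma$. The map $b\mapsto b_*(\tau)$ is injective, so $\dist(\beta,\pi(b))$ is controlled.

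The subgroup $K_{12}$ is the kernel of the height homomorphism $G_0\to\Z$, and it contains $\Lambda$. By Step 1, the height is bounded on $\pi(\Lambda)$. So $\pi\in\Pi$ by \cref{lem:Pi}.

\medskip
Undoing the translations, we obtain for each coset $gV_0$ an element $\gamma_{gV_0}\in\Gamma$ such that $\dist(\rho\sigma(x),\gamma_{gV_0}\rho(x))$ is controlled for $x\in gV_0$. It remains to prove the following.

\begin{step}
The element $\gamma_{gV_0}$ does not depend on $g$.
\end{step}
It suffices to compare $gV_0$ and $gsV_0$ for $s\in A_i$ with $i\ge1$. For $k\in K_i$, the points $gk\in gV_0$ and $gks\in gsV_0$ are at distance $\dist(e,s)$ and have the same image under $\rho$. So
\[\gamma=\rho(g)^{-1}\circ\gamma_{gV_0}^{-1}\circ\gamma_{gsV_0}\circ\rho(g)\in\Gamma\]
moves the points of $K_i$ a bounded distance. Write $\gamma(db)=d_0\pi_*(d)\pi(b)$, and let $d\in K_i\cap D$. Since $\Lambda\le K_i$, the points $d_0\pi_*(d)\pi(b)$ with $b\in\Lambda$ lie in a bounded neighborhood of $dB$. \cref{lem:exact} gives $d_0\pi_*(d)=d$. Hence $d_0=1$, and $\pi_*$ fixes $K_i\cap D$ pointwise. This subgroup contains $D_1$, $D_2$ or $D_3$, so $\pi$ is the identity. Therefore $\gamma$ is the identity.
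\end{proof}

\subsection{The subgroup $P$}

For $Y\subseteq B$, let $\Sigma_Y$ be the setwise stabilizer of $Y$ in $\Sigma$, and put
\[P_Y=(W\rtimes\Sigma_Y^4)^2\le D.\]
Then $\pi_*(P_Y)=P_{\pi Y}$. Suppose that $Y$ and $B\setminus Y$ are infinite. The smallest finite index subgroup of $\Sigma_Y$ is the product of the finitary alternating groups of these two sets, and its orbits are $Y$ and $B\setminus Y$. So the commensurability class of $\Sigma_Y$ determines the partition $\{Y,B\setminus Y\}$. Define
\[S=\{\zeta_k\colon k\ge1\}\subseteq B,\qquad P=\rho^{-1}(P_S)\le G.\]

\begin{proof}[Proof of \cref{intro:examples}(1)]
\emph{The subgroup $P$ is self-commensurating.} It is enough to prove this for $P_S$ in $G_0$. Suppose that $db$ commensurates $P_S$, and let $u\in\Sigma$ be any of the eight permutation coordinates of $d$. Then $\Sigma_{ubS}$ is commensurable with $\Sigma_S$. The height is bounded on $ubS$ but not on $B\setminus S$, so $ubS=S$. Hence, for every large $k$, there is $j$ with $b=\zeta_j\zeta_k$. The $\zeta_k$ are independent commuting involutions, so $b=e$. Then $u\in\Sigma_S$, and $d\in P_S$.

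\emph{Condition \textup{(I)} holds.} Let $\sigma$ be a quasi-isometry of $G$, and take $\gamma$ from \cref{prop:descend}. Then $\rho\bar\sigma$ is at finite distance from $\gamma^{-1}\rho$. For non-empty $X\subseteq G_0$ we have $\dist(x,\rho^{-1}(X))=\dist(\rho(x),X)$. It follows that $\Hdist(\sigma(\rho^{-1}(X)),\rho^{-1}(\gamma X))$ is bounded independently of $X$. The cosets of $P$ are the preimages of the cosets of $P_S$. So it suffices to show that, for $f\in\calE$, the map $\sigma_f$ sends the cosets of $P_S$ to within a common Hausdorff distance of cosets of $P_S$. The other half of (I) then follows by considering $\bar\sigma$.

For $d\in D$ and $b=z^nx\in B$ we have
\[\sigma_f(dbP_S)=\sigma_f(db)\,P_Y,\qquad Y=b^{-1}\pi_fb\,(S)=\{z^{f(x\zeta_k)}\zeta_k\colon k\ge1\}.\]
By \cref{lem:E}(1) and the boundedness of $f$, only finitely many sets $Y$ occur, and each has the form $z^mu(S)$ with $m\in\Z$ and $u\in\Sigma$. Thus $P_Y$ ranges over finitely many conjugates of $P_S$. Each of them is at finite Hausdorff distance from a coset of $P_S$, which gives the required bound.

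\emph{Condition \textup{(U)} fails.} Take $f_k$ from \cref{lem:E}(2). By \cref{lem:extend}, the maps $\tilde\sigma_{f_k}$ have a common bi-Lipschitz constant. Moreover
\[\tilde\sigma_{f_k}(P)=\rho^{-1}(P_{S_k}),\qquad S_k=(S\setminus\{\zeta_k\})\cup\{z\zeta_k\}.\]
These are pairwise non-commensurable subgroups. Suppose that each of them were within Hausdorff distance $M$ of a member of $G/\calQ$, for some finite collection $\calQ$. All those cosets would meet $\calN_M(e)$, so two of them would coincide. Then two of the subgroups would be commensurable, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{intro:examples}(2)]
First we check that $G$ is one-ended. Let $G$ act on a tree with finite edge stabilizers and without inversions. Each $A_i$ fixes a unique vertex, which is then fixed by $V_i$. The infinite group $K_i$ lies in $V_0\cap V_i$, so these vertices coincide, and $G$ fixes a vertex. By Stallings' theorem, $G$ is one-ended.

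Consequently every quasi-isometry of $G'=G*\langle x\rangle$, where $x$ has infinite order, sends each coset of $G$ to a set at finite Hausdorff distance from a coset of $G$ \cite{PW02}. By part (1), the collection $\{P\}$ satisfies (W) in $G'$. Since $P$ is infinite and $G$ is malnormal in $G'$, the subgroup $P$ is still self-commensurating.

Define $\sigma'\colon G'\to G'$ on normal forms. If a normal form is $x^kgw$ with $k\ge1$ and $g\in G\setminus\{e\}$, put
\[\sigma'(x^kgw)=x^k\,\tilde\sigma_{f_k}(g)\,w.\]
Let $\sigma'$ fix all other elements. This map permutes each coset $x^kG$ by $\tilde\sigma_{f_k}$ and carries the attached branches along isometrically, so it is a bi-Lipschitz bijection. We have $x^{-k}\sigma'(x^kP)=\tilde\sigma_{f_k}(P)$. The last paragraph of the previous proof, applied in $G'$, shows that no finite collection $\calQ$ makes $\sigma'$ a quasi-isometry of pairs $(G',\{P\})\to(G',\calQ)$.
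\end{proof}

\end{document}
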